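\documentclass[12pt,a4paper]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\aA}{\mathcal{A}}
\newcommand{\eE}{\mathcal{E}}
\newcommand{\lL}{\mathcal{L}}
\newcommand{\oO}{\mathcal{O}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\f}{\varphi}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\sEnd}{\mathcal{E}nd}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Auteq}{Auteq}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Vect}{Vect}
\DeclareMathOperator{\CM}{CM}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\gr}{gr}
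\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Id}{Id}

\newtheorem{LEM}{Lemma}[section]
\newtheorem*{THM*}{Theorem}
\newtheorem{THM}[LEM]{Theorem}
\newtheorem{PROP}[LEM]{Proposition}
\newtheorem{COR}[LEM]{Corollary}
\theoremstyle{definition}
\newtheorem{EXM}[LEM]{Example}
\newtheorem{REM}[LEM]{Remark}

\begin{document}

\title{Reconstruction of a variety from its vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a quasi-projective variety of dimension at least three, with arbitrary singularities, is determined by the additive category of vector bundles on it. More generally, we classify the equivalences between the categories of vector bundles on Noetherian schemes with the resolution property. Such an equivalence can lose only finitely many closed points, all with regular two-dimensional local rings.

We also prove a Torelli theorem for moduli stacks of vector bundles in every dimension and characteristic. Two projective varieties of dimension at most $d$ are isomorphic as soon as their stacks of bundles of some rank $r\geq 2d+2$ contain isomorphic non-empty closed substacks. One connected component suffices, and so does the closure of one point.

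In both problems we recognise, from the given data alone, when a morphism of bundles is surjective or nowhere vanishing.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We ask how much of a variety $X$ is remembered by its vector bundles, and we consider two versions of the question. In the first one we are given the category $\Vect(X)$, with neither the tensor product nor the class of short exact sequences. In the second one we are given the moduli stack $\Bun_r(X)$ of bundles of rank $r$ as an abstract stack, without the universal family. A good test case is a flop of smooth projective threefolds. The two threefolds have equivalent categories of reflexive sheaves and equivalent derived categories \cite{Bri}. We shall see that vector bundles tell them apart, in both senses, whenever they are not isomorphic.

Gabriel \cite{Gab} recovered a Noetherian scheme from the abelian category $\Coh(X)$. Bodzenta and Bondal \cite{BB2} posed the first question for surfaces and recovered a normal surface, up to finitely many closed points, from its additive category of reflexive sheaves. This was extended to algebraic spaces of dimension two in \cite{BPW}. The method rests on the category being quasi-abelian. In higher dimension $\Vect(X)$ does not even have kernels, while reflexive sheaves do not see subsets of codimension two, and \cite{BB2} anticipates a role for the Minimal Model Program.

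For vector bundles no birational geometry is needed, because the lack of kernels itself carries the information. Call a closed point \emph{removable} if its local ring is regular of dimension two.

\begin{THM*}(\emph{cf.} Theorem \ref{thm_deflations})
Let $X$ be a Noetherian scheme with the resolution property. A morphism in $\Vect(X)$ is surjective away from the removable points if and only if it is a cokernel in $\Vect(X)$ and all its pullbacks exist in $\Vect(X)$.
\end{THM*}

Thus on a variety of dimension at least three the exact sequences of bundles are not an additional structure. From the exact structure we pass to an abelian envelope, as in \cite{BB2}, and then argue as in \cite{Gab, CP}. The result is a description of all equivalences.

\begin{THM*}(\emph{cf.} Theorems \ref{thm_equivalences}, \ref{thm_proper})
Let $X$ and $Y$ be Noetherian schemes with the resolution property and $\Phi\colon \Vect(X)\to\Vect(Y)$ an equivalence. There are finite sets $S\subset X$ and $S'\subset Y$ of removable points, an isomorphism $g\colon Y\setminus S'\to X\setminus S$ and a line bundle $L$ on $Y$ such that
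\[
\Phi(E)\simeq L\otimes g^*E \quad\text{on } Y\setminus S',
\]
naturally in $E$. Conversely, all such data define an equivalence. If $X$ and $Y$ are proper over a field $k$ and $\Phi$ is $k$-linear, one can take $S$ and $S'$ empty.
\end{THM*}

In particular, $\Vect(X)$ determines every quasi-projective variety of dimension other than two and every projective scheme over a field. For smooth surfaces the theorem agrees with \cite{BB2}. The argument with pullbacks applies to resolving subcategories of Noetherian abelian categories. In dimension at least three it also gives reconstruction from maximal Cohen--Macaulay sheaves, and reconstruction of algebraic spaces, see Corollary \ref{cor_CM}.

The second question is a non-abelian Torelli problem. For moduli spaces of semistable bundles on curves it goes back to \cite{MN, NR, KP}. For moduli stacks on smooth complex curves of genus at least two it was solved by Alfaya, Biswas, G\'omez and Mukhopadhyay \cite{ABGM}, and Ghosh, Gong and Lieblich \cite{GGL} studied Deligne--Mumford curves. These works rely on the geometry of bundles on a curve. We prove a theorem in all dimensions, which moreover needs only a small part of the stack.

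\begin{THM*}(\emph{cf.} Theorems \ref{thm_Torelli}, \ref{thm_whole_stack})
Let $X$ and $Y$ be projective varieties of positive dimension at most $d$ over an algebraically closed field.
\begin{enumerate}
\item Let $r\geq 2d+2$. If a non-empty closed substack of $\Bun_r(X)$ is isomorphic to a closed substack of $\Bun_r(Y)$, then $X\simeq Y$.
\item Let $r\geq d+3$. If $\Bun_r(X)\simeq\Bun_s(Y)$, then $r=s$ and $X\simeq Y$.
\end{enumerate}
\end{THM*}

There is no restriction on the singularities or on the characteristic. Part (1) applies to any connected or irreducible component, to the locus of bundles with a given determinant, and to the closure of any one bundle. We do not know the optimal bounds on $r$. For smooth curves the theorem of \cite{ABGM} already holds in rank two.

We use the description of filtrations as maps from $\Theta=[\mathbb{A}^1/\Gm]$, see \cite{HL, Hei}. In \cite{ABGM} such maps serve to find the semistable locus. We go in the opposite direction, towards very unstable bundles. Every bundle of large rank degenerates to one with line bundle summands $A$ and $B$ such that $B\otimes A^{-1}$ is very ample. The linear system $\Hom(A,B)$ is then a weight space in the Lie algebra of the stabiliser. A tuple of its elements has no common zero exactly when a certain family of filtrations over $\mathbb{A}^1$ extends to $\PP^1$. So the stack knows which linear subspaces meet $X$, and this locates $X$ in projective space, as in the theory of the Chow form. We obtain a surjective morphism $Y\to X$. Further degenerations bound the Hilbert function of $Y$, and by symmetry $X\simeq Y$.

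\medskip
\noindent\textbf{Structure of the paper.}
In Section \ref{sec_resolving} we study pullbacks in a resolving subcategory of an abelian category. In Section \ref{sec_envelope} we find the maximal exact structure on $\Vect(X)$ and its right abelian envelope, see Proposition \ref{prop_envelope}. Equivalences of categories of vector bundles are classified in Section \ref{sec_Vect}.

Sections \ref{sec_matched} and \ref{sec_Bun} are independent of the preceding ones. In Section \ref{sec_matched} we show how an isomorphism of moduli stacks acts on direct summands and on morphisms between them. The Torelli theorem is proved in Section \ref{sec_Bun}.

The facts that we use about abelian envelopes and Serre subcategories are recalled in Appendix \ref{app_abelian}, and those about filtrations in Appendix \ref{app_filtrations}.

\medskip
\noindent\textbf{Notation.}
A variety is an integral separated scheme of finite type over a field. A vector bundle is a locally free sheaf of finite rank, and a subbundle is a subsheaf with locally free quotient. A Noetherian scheme has the \emph{resolution property} if every coherent sheaf is a quotient of a vector bundle. This holds for quasi-projective schemes over Noetherian rings, for regular separated Noetherian schemes and for separated algebraic surfaces, see \cite{Tot, Gro}.

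\section{Pullbacks in a resolving subcategory}\label{sec_resolving}

In this section $\aA$ is an abelian category and $\eE\subset\aA$ is a \emph{resolving} subcategory. By this we mean a full additive subcategory, closed under extensions and kernels of epimorphisms, such that every object of $\aA$ is a quotient of an object of $\eE$. We give a condition under which the additive category $\eE$ determines $\aA$.

\subsection{Morphisms with pullbacks}~\\

We say that a morphism $\f\colon F\to G$ in $\eE$ \emph{has pullbacks} if the fibre product $F\times_G H$ exists in $\eE$ for every morphism $H\to G$ in $\eE$. This condition does not refer to $\aA$.

\begin{LEM}\label{lem_kernel}
If a morphism in $\eE$ has a kernel in $\eE$, then this is also its kernel in $\aA$.
\end{LEM}
\begin{proof}
Let $K$ and $N$ be the kernels in $\eE$ and in $\aA$. The canonical map $\alpha\colon K\to N$ induces a bijection $\Hom(E,K)\to\Hom(E,N)$ for every $E\in\eE$. Injectivity, applied to an epimorphism $E\to\ker\alpha$, gives $\ker\alpha=0$. Surjectivity, applied to an epimorphism $E\to N$, shows that $\alpha$ is an epimorphism.
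\end{proof}

\begin{PROP}\label{prop_pullbacks}
Assume that $\f\colon F\to G$ has pullbacks. Then every quotient $Q$ of the cokernel of $\f$ in $\aA$ admits a resolution
\begin{equation}\label{eqtn_resolution}
0\to E_2\to E_1\to E_0\to Q\to 0,\qquad E_i\in\eE.
\end{equation}
\end{PROP}
\begin{proof}
The kernel $G_1$ of $G\to Q$ contains the image of $\f$. Choose $H\in\eE$ and $h\colon H\to G$ with image $G_1$. Then $(\f,-h)\colon F\oplus H\to G$ has cokernel $Q$ in $\aA$. Its kernel in $\eE$ is $F\times_GH$, and by Lemma \ref{lem_kernel} this is its kernel in $\aA$.
\end{proof}

\subsection{Recovering the abelian category}~\\

\begin{THM}\label{thm_abstract}
Assume that $\aA$ is Noetherian and that no simple object of $\aA$ admits a resolution \eqref{eqtn_resolution}. Then a morphism in $\eE$ is an epimorphism in $\aA$ if and only if it has pullbacks. If $\eE'\subset\aA'$ is another such pair, every equivalence $\eE\simeq\eE'$ extends to an equivalence $\aA\simeq\aA'$.
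\end{THM}
\begin{proof}
An epimorphism has pullbacks because $\eE$ is closed under kernels of epimorphisms. A non-zero Noetherian object has a simple quotient, so the converse follows from Proposition \ref{prop_pullbacks}. The last statement follows from Proposition \ref{prop_app_envelope}.
\end{proof}

Denote by $\CM(X)$ the category of coherent sheaves whose non-zero stalks are maximal Cohen--Macaulay modules.

\begin{COR}\label{cor_CM}
Let $X$ and $Y$ have the resolution property and have dimension at least three at every closed point.
\begin{enumerate}
\item If $X$ and $Y$ are Noetherian Cohen--Macaulay schemes and $\CM(X)\simeq\CM(Y)$, then $X\simeq Y$.
\item If $X$ and $Y$ are separated algebraic spaces of finite type over a field and $\Vect(X)\simeq\Vect(Y)$, then $X\simeq Y$.
\end{enumerate}
\end{COR}
\begin{proof}
In both cases the subcategory is resolving in $\Coh(X)$, and a simple object $Q$ is the structure sheaf of a reduced closed point. In case (1) a resolution \eqref{eqtn_resolution} would give $\operatorname{depth}Q\geq 3-2$, which is absurd. In case (2) it would give, on an \'etale chart, a local ring of dimension at least three whose residue field has projective dimension at most two. This is impossible as well. So $\Coh(X)\simeq\Coh(Y)$ by Theorem \ref{thm_abstract}, and Theorem \ref{thm_app_Gabriel}(3) applies.
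\end{proof}

\section{Vector bundles and their right abelian envelope}\label{sec_envelope}

In this section and the next one, $X$ and $Y$ are Noetherian schemes with the resolution property. We describe the maximal exact structure on $\Vect(X)$ and show that its right abelian envelope forgets exactly the removable points.

\subsection{Removable points}~\\

Let $R_X$ be the set of removable points of $X$. A locally closed subset contained in $R_X$ is finite, being a Noetherian space in which all points are closed. We call an open subset $U\subset X$ \emph{large} if $X\setminus U\subset R_X$.

\begin{LEM}\label{lem_Hartogs}
For an open $U\subset X$ and a finite $S\subset R_X$, the restriction $\Vect(U)\to\Vect(U\setminus S)$ is an equivalence.
\end{LEM}
\begin{proof}
The local rings at the points of $S$ have depth two, so sections of vector bundles extend uniquely across $S$. Given a bundle on $U\setminus S$, extend it to a coherent sheaf on $U$ and take the double dual. The result is locally free, because a finitely generated reflexive module over a regular local ring of dimension two is free.
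\end{proof}

\subsection{The maximal exact structure}~\\

Cokernels that are stable under pullback were used in \cite{SW, Cri} to construct maximal exact structures, and the case of reflexive modules is studied in \cite{Han}. For vector bundles we have

\begin{THM}\label{thm_deflations}
For a morphism $\f\colon F\to G$ in $\Vect(X)$ the following are equivalent:
\begin{enumerate}
\item the sheaf $\coker\f$ is supported in $R_X$;
\item $\f$ has pullbacks and is the cokernel of some morphism in $\Vect(X)$.
\end{enumerate}
\end{THM}
\begin{proof}
Assume (1) and put $S=\Supp\coker\f$. On $X\setminus S$ the morphism $\f$ is a surjection of vector bundles, so it satisfies (2) in $\Vect(X\setminus S)$. By Lemma \ref{lem_Hartogs} it satisfies (2) in $\Vect(X)$.

Assume (2), and let $\f$ be the cokernel of $\iota\colon K\to F$ in $\Vect(X)$. By duality $\f^\vee$ is the kernel of $\iota^\vee$ in $\Vect(X)$, hence in $\Coh(X)$ by Lemma \ref{lem_kernel}. So $F^\vee/G^\vee$ is a subsheaf of $K^\vee$. If $\oO_{X,y}$ is a field or a discrete valuation ring, then $F^\vee/G^\vee$ is free at $y$, and so $\f$ is surjective at $y$.

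Now take $y\in\Supp\coker\f$ and a closed point $x$ in the closure of $y$. The skyscraper sheaf $k(x)$ is a quotient of $\coker\f$. By Proposition \ref{prop_pullbacks} it has projective dimension at most two, so $\oO_{X,x}$ is regular of dimension at most two. Its localisation $\oO_{X,y}$ is regular and is neither a field nor a discrete valuation ring. Hence it has dimension two, and $y=x$ is removable.
\end{proof}

Let $\Coh^\circ(X)$ be the quotient of $\Coh(X)$ by the Serre subcategory of sheaves supported in $R_X$.

\begin{PROP}\label{prop_envelope}
Category $\Vect(X)$ is a resolving subcategory of $\Coh^\circ(X)$. The induced exact structure is the maximal exact structure on $\Vect(X)$, and $\Coh^\circ(X)$ is its right abelian envelope. Every equivalence $\Vect(X)\simeq\Vect(Y)$ extends to an equivalence $\Coh^\circ(X)\simeq\Coh^\circ(Y)$.
\end{PROP}
\begin{proof}
By Theorem \ref{thm_app_Gabriel}(2), $\Coh^\circ(X)$ is the filtered 2-colimit of the categories $\Coh(U)$ for large $U$. So $\Vect(X)\to\Coh^\circ(X)$ is fully faithful by Lemma \ref{lem_Hartogs}, and its essential image consists of the sheaves that are locally free on some large $U$. Every short exact sequence in $\Coh^\circ(X)$ comes from one on a large $U$. Hence the image is closed under extensions and kernels of epimorphisms, and it is resolving by the resolution property.

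The deflations of the induced exact structure are the morphisms of Theorem \ref{thm_deflations}. A deflation in any exact structure is a cokernel and has pullbacks, which gives maximality. Condition (2) of the theorem is preserved by equivalences, so the remaining claims follow from Proposition \ref{prop_app_envelope}.
\end{proof}

\section{Reconstruction of $X$ from $\Vect(X)$}\label{sec_Vect}

We first recover the ringed space obtained from $X$ by deleting all removable points. Then we show that all but finitely many of them can be put back.

\subsection{The ringed space $X^\circ$}~\\

Give $X^\circ=X\setminus R_X$ the subspace topology. It is dense in $X$ and stable under generisation. In particular, every irreducible closed subset of $X^\circ$ has a unique generic point. For a vector bundle $E$ on $X$ and an open $U\subset X$ put
\[
E^\circ(U\cap X^\circ)=E(U).
\]
By Lemma \ref{lem_Hartogs} this is well defined and is a sheaf, namely the restriction of $E$ to $X^\circ$. Thus $(X^\circ,\oO_X^\circ)$ is a locally ringed space, and $E\mapsto E^\circ$ is a fully faithful functor to $\oO_X^\circ$-modules.

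\begin{PROP}\label{prop_circ}
Let $\Phi\colon\Vect(X)\to\Vect(Y)$ be an equivalence. Then $L=\Phi(\oO_X)$ is a line bundle, and there is an isomorphism of locally ringed spaces $f\colon Y^\circ\to X^\circ$ such that $\Phi(E)^\circ\simeq L^\circ\otimes f^*E^\circ$, naturally in $E$.
\end{PROP}
\begin{proof}
Extend $\Phi$ to $\Coh^\circ(X)$ by Proposition \ref{prop_envelope}. For $M\in\Coh^\circ(X)$ the closed subset $\Supp^\circ M=\Supp M\cap X^\circ$ is well defined, and all closed subsets of $X^\circ$ arise in this way. By Theorem \ref{thm_app_Gabriel}(1), we have $\Supp^\circ M\subset\Supp^\circ N$ if and only if $M$ lies in the Serre subcategory generated by $N$. So $\Phi$ identifies the ordered sets of closed subsets of $X^\circ$ and $Y^\circ$. This gives a homeomorphism $f\colon Y^\circ\to X^\circ$ with $\Supp^\circ\Phi(M)=f^{-1}(\Supp^\circ M)$.

For an open $U\subset X$ consider the quotient of $\Coh^\circ(X)$ by the objects with $\Supp^\circ M\cap U=\emptyset$. By Theorem \ref{thm_app_Gabriel}(2) and Lemma \ref{lem_Hartogs}, the group of morphisms between vector bundles $E$ and $F$ in this quotient is
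\[
\varinjlim_{S\subset R_X \text{ finite}}\Hom_{U\setminus S}(E,F)=\Hom_U(E,F).
\]
Functor $\Phi$ descends to these quotients. Hence it induces isomorphisms of sheaves
\[
\theta_{E,F}\colon\sHom(E,F)^\circ\xrightarrow{\simeq} f_*\sHom(\Phi E,\Phi F)^\circ
\]
that respect composition and agree with $\Phi$ on global sections.

In particular, $\theta_{\oO,\oO}\colon\oO_X^\circ\to f_*\sEnd(L)^\circ$ is an isomorphism of sheaves of rings. So the stalks of $\sEnd(L)$ on the dense subset $Y^\circ$ are non-zero and commutative, and $L$ has rank one. Then $\sEnd(L)=\oO_Y$, and $\theta_{\oO,\oO}$ makes $f$ an isomorphism of ringed spaces. Finally, $\theta_{\oO,E}$ is an $\oO_X^\circ$-linear isomorphism $E^\circ\to f_*(L^{-1}\otimes\Phi E)^\circ$, natural in $E$.
\end{proof}

\begin{LEM}\label{lem_spread}
Every isomorphism of locally ringed spaces $f\colon Y^\circ\to X^\circ$ is the restriction of an isomorphism between large open subschemes.
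\end{LEM}
\begin{proof}
Let $W\subset Y$ be open. Since $\oO_Y(W)=\oO_Y^\circ(W\cap Y^\circ)$, a morphism from $W\cap Y^\circ$ to an affine scheme extends uniquely to $W$. Cover $X$ by finitely many affine open subsets $U_i$. If $g,g'\colon W\to X$ agree on $W\cap Y^\circ$, then by uniqueness they agree on each $g^{-1}(U_i)\cap g'^{-1}(U_i)$. So they agree outside a finite subset of $R_Y$.

Choose open $W_i\subset Y$ with $W_i\cap Y^\circ=f^{-1}(U_i\cap X^\circ)$, and extend $f$ to morphisms $W_i\to U_i$. After we delete finitely many removable points, these glue to a morphism $g$ from a large open subset of $Y$ to $X$. In the same way $f^{-1}$ extends to a morphism $h$. By the first paragraph, $hg=\Id$ on a large $V_1\subset Y$ and $gh=\Id$ on a large $U_1\subset X$. Then $g$ maps $V_1\cap g^{-1}(U_1)$ isomorphically onto $U_1\cap h^{-1}(V_1)$, and both subsets are large.
\end{proof}

\subsection{Classification of equivalences}~\\

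\begin{THM}\label{thm_equivalences}
Let $\Phi\colon\Vect(X)\to\Vect(Y)$ be an equivalence. There are large open subsets $U\subset X$ and $V\subset Y$, an isomorphism $g\colon V\to U$ and a line bundle $L$ on $Y$ such that
\[
\Phi(E)|_V\simeq L|_V\otimes g^*(E|_U),
\]
naturally in $E$. Conversely, all such $U$, $V$, $g$, $L$ define an equivalence.
\end{THM}
\begin{proof}
Take $L$ and $f$ from Proposition \ref{prop_circ} and extend $f$ to $g$ by Lemma \ref{lem_spread}. The isomorphism $\Phi(E)^\circ\simeq L^\circ\otimes f^*E^\circ$ extends uniquely to $V$, since restriction of bundles from $V$ to $Y^\circ$ is fully faithful. The converse follows from Lemma \ref{lem_Hartogs}.
\end{proof}

\begin{COR}\label{cor_no_removable}
If $X$ and $Y$ have no removable points, for example if they are varieties of dimension other than two, then $\Vect(X)\simeq\Vect(Y)$ if and only if $X\simeq Y$. Moreover, $\Auteq(\Vect(X))\simeq\Pic(X)\rtimes\Aut(X)$.
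\end{COR}
\begin{proof}
Here $U=X$ and $V=Y$. The construction of Proposition \ref{prop_circ} depends only on the isomorphism class of the functor, and for $L\otimes g^*(-)$ it returns $L$ and $g$. So these data are unique.
\end{proof}

\begin{THM}\label{thm_proper}
Let $X$ and $Y$ be proper over a field $k$. Then every $k$-linear equivalence $\Vect(X)\to\Vect(Y)$ is isomorphic to $L\otimes g^*(-)$ for a line bundle $L$ and a $k$-isomorphism $g\colon Y\to X$.
\end{THM}
\begin{proof}
Let $g\colon V\to U$ be as in Theorem \ref{thm_equivalences}. On global functions it is given by $\Phi\colon\End(\oO_X)\to\End(L)$, so it is a $k$-morphism. Let $\Gamma\subset Y\times_kX$ be the scheme-theoretic closure of its graph. The graph is closed both in $V\times_k X$ and in $Y\times_k U$. So its complement in $\Gamma$ lies in the finite set $(Y\setminus V)\times_k(X\setminus U)$. Hence the proper morphism $p\colon\Gamma\to Y$ is finite.

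Let $j\colon V\to Y$ be the inclusion. As the graph is schematically dense in $\Gamma$, the second map in
\[
\oO_Y\to p_*\oO_\Gamma\to j_*\oO_V
\]
is injective. The composite is an isomorphism by Lemma \ref{lem_Hartogs}. So $p$ is an isomorphism, and by symmetry so is $\Gamma\to X$. Thus $g$ extends to $Y\simeq X$. The isomorphism of functors extends by Lemma \ref{lem_Hartogs}.
\end{proof}

\begin{EXM}
The resolution property cannot be dropped. Let $n\geq3$ and let $X$ be $\mathbb{A}^n$ with a doubled origin. An isomorphism between two bundles on $\mathbb{A}^n$ defined away from the origin extends uniquely. Hence $\Vect(X)\simeq\Vect(\mathbb{A}^n)$, although neither scheme has removable points.
\end{EXM}

\section{Direct summands and isomorphisms of moduli stacks}\label{sec_matched}

From now on $k$ is algebraically closed, $X$ and $Y$ are projective varieties of positive dimension over $k$, and
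\[
\Psi\colon\fM\xrightarrow{\simeq}\fN
\]
is an isomorphism of $k$-stacks between non-empty closed substacks $\fM\subset\Bun_r(X)$ and $\fN\subset\Bun_s(Y)$. We show that on suitable decomposable bundles $\Psi$ behaves like an exact functor.

\subsection{Matched decompositions}~\\

Let $E\in\fM(k)$ and $F=\Psi(E)$. We get an isomorphism of algebraic groups $\Aut(E)\to\Aut(F)$, which we also denote by $\Psi$. Its differential
\[
\psi\colon\End(E)\to\End(F)
\]
preserves commutators and is equivariant for conjugation.

All summands in a decomposition $E=\bigoplus_{i\in I}E_i$ are assumed to be non-zero. The decomposition defines a torus $T=\Gm^I\subset\Aut(E)$. We write $e_i$ for its character on $E_i$, so that $T$ acts on $\Hom(E_i,E_j)$ with weight $e_j-e_i$. Any torus in $\Aut(E)$ is contained in the torus of its weight decomposition. It follows that the maximal tori are exactly the tori of the decompositions into indecomposable bundles.

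We say that $E=\bigoplus_I E_i$ is \emph{matched} with $F=\bigoplus_I F_i$ if there is a character $\chi$ of $T$ such that $T$ acts on $F_i$, through $\Psi$, with weight $\chi+e_i$. We call $F_i$ the \emph{partner} of $E_i$. The sum of the weights $\chi+e_i$ determines $\chi$, so the partners are unique. A matched decomposition stays matched if we merge some of its summands, and the partners are merged accordingly. Since $\Psi$ maps $T$ isomorphically onto the torus of $\bigoplus F_i$, the latter decomposition is matched with $\bigoplus E_i$ under $\Psi^{-1}$.

\begin{LEM}\label{lem_matched}
Let $\bigoplus E_i$ be matched with $\bigoplus F_i$.
\begin{enumerate}
\item For $i\neq j$, $\psi$ maps $\Hom(E_i,E_j)$ isomorphically onto $\Hom(F_i,F_j)$.
\item For distinct $i,j,l$ and morphisms $u\colon E_i\to E_j$, $v\colon E_j\to E_l$, we have $\psi(vu)=\psi(v)\psi(u)$.
\item If $E_i\simeq E_j$, then $F_i\simeq F_j$.
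\end{enumerate}
\end{LEM}
\begin{proof}
The spaces in (1) are the weight spaces of weight $e_j-e_i$. In (2) both products are commutators, as $uv=0$ and $\psi(u)\psi(v)=0$.

For (3), let $w\in\Aut(E)$ interchange $E_i$ and $E_j$ and fix the other summands. It normalises $T$ and acts on characters by the transposition $\tau$ of $e_i$ and $e_j$. So $\Psi(w)$ maps the weight space of weight $\mu$ in $F$ onto that of weight $\tau(\mu)$. Hence $\tau$ permutes the characters $\chi+e_l$. It fixes their sum, so it fixes $\chi$. Thus $\Psi(w)F_i=F_j$.
\end{proof}

\subsection{Existence of matched decompositions}~\\

We call two bundles \emph{linked} if there is a non-zero morphism between them in at least one direction. Duality $F\mapsto F^\vee$ is an automorphism of $\Bun_s(Y)$. We may compose $\Psi$ with it, replacing $\fN$ by its image. This changes the signs of all weights on $F$.

\begin{LEM}\label{lem_sign}
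Let $E=\bigoplus_IE_i$ be a decomposition into indecomposable bundles. Assume that each of three summands $E_1,E_2,E_3$ is linked to all the other summands. Then, possibly after composing $\Psi$ with duality, the decomposition is matched.
\end{LEM}
\begin{proof}
The torus $\Psi(T)$ is maximal. So $F$ has $|I|$ weight spaces, and their weights $f_p$ form a basis of the character lattice of $T$. Call the differences $f_p-f_q$, $p\neq q$, \emph{roots}. The non-zero weights of $\End(E)\simeq\End(F)$ are roots. Hence $e_i-e_j$ is a root whenever $i\neq j$ and $E_i$, $E_j$ are linked.

If two roots $f_p-f_q$ and $f_{p'}-f_{q'}$ differ by a root, then $p=p'$ or $q=q'$, for otherwise no terms cancel in their difference. Apply this to $e_1-e_2$ and $e_1-e_3$. After dualising if necessary, we can number the weights so that
\[
e_1-e_2=f_1-f_2,\qquad e_1-e_3=f_1-f_3.
\]
For $j\neq1,2,3$, the root $e_1-e_j=f_p-f_q$ differs by a root from both of these. If $p\neq1$, then $q=2$ and $q=3$, which is absurd. So, with $\chi=f_1-e_1$, every $\chi+e_j$ is a weight of $F$. These are $|I|$ distinct weights, hence all of them.
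\end{proof}

The next lemma refines a matched decomposition without dualising again.

\begin{LEM}\label{lem_refine}
Let $E=E_0\oplus L$ be matched with $F_0\oplus M$, where $L$ and $M$ are line bundles. Let $E_0=\bigoplus_JG_j$, and assume that every non-zero direct summand of every $G_j$ is linked to $L$. Then $E=\bigoplus_JG_j\oplus L$ is matched.
\end{LEM}
\begin{proof}
As we can merge summands, we may assume that the $G_j$ are indecomposable. The torus $T$ of the finer decomposition is then maximal, and it contains the torus $T_0$ of $E_0\oplus L$. So $F$ has $|J|+1$ weight spaces for $T$. One of them is $M$, of weight $f$ say, and the others decompose $F_0$.

Let $e$ be the character of $T$ on $L$, and $e_0$ the character of $T_0$ on $E_0$. Since $G_j$ is linked to $L$, we have $e_j-e=f_p-f_q$ for some weights $f_p,f_q$ of $F$. On $T_0$ this character restricts to $e_0-e$. Hence $f_p$ is a weight of $F_0$ and $f_q=f$. So, with $\chi=f-e$, all the $\chi+e_j$ are weights of $F_0$. By counting, there are no others.
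\end{proof}

\subsection{Degenerations and subbundles}~\\

As $\fM$ and $\fN$ are closed, $\Psi$ takes filtrations of $E$ to filtrations of $F$, compatibly with families, automorphisms and associated graded bundles, see Proposition \ref{prop_app_Rees}.

\begin{LEM}\label{lem_degenerate}
Let $E=E_0\oplus L_1\oplus\dots\oplus L_c$ be matched with $F_0\oplus M_1\oplus\dots\oplus M_c$, where all $L_i$ and $M_i$ are line bundles. For a subbundle $K\subset E_0$ put $\ol{E}_0=K\oplus E_0/K$. Then
\[
\ol{E}=\ol{E}_0\oplus L_1\oplus\dots\oplus L_c
\]
lies in $\fM$, and this decomposition is matched with one of the form $\ol{F}_0\oplus M_1\oplus\dots\oplus M_c$. For $i\neq j$, the isomorphisms $\Hom(L_i,L_j)\to\Hom(M_i,M_j)$ defined by $E$ and by $\ol{E}$ coincide.
\end{LEM}
\begin{proof}
The filtration $K\subset E$ has associated graded bundle $\ol{E}$, so $\ol{E}\in\fM$. For the corresponding filtration of $F$ we have $\Psi(\ol{E})=\gr F$.

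The torus $T$ of the decomposition preserves $K$. So the filtration of $F$ is $T$-invariant, i.e.\ it is the direct sum of filtrations of $F_0$ and of the $M_i$. A filtration of a line bundle by subbundles has a single jump. Hence $\gr F=\gr F_0\oplus\bigoplus M_i$, with the same weights of $T$ as before.

A non-zero $u\colon L_i\to L_j$ is an endomorphism of $E$ preserving the filtration, and $\gr u=u$. The image of $u$ under the differential at $\ol{E}$ is therefore $\gr\psi(u)$, and this image is non-zero. So $M_i$ and $M_j$ jump at the same index, and $\gr\psi(u)=\psi(u)$.
\end{proof}

\begin{PROP}\label{prop_subbundle}
Let $E=A\oplus W$ be matched with $A'\oplus W'$, where $A$ and $A'$ are line bundles. A morphism $\f\colon A\to W$ vanishes nowhere on $X$ if and only if $\f'=\psi(\f)\colon A'\to W'$ vanishes nowhere on $Y$.
\end{PROP}
\begin{proof}
By symmetry it suffices to assume that $\f$ vanishes nowhere. Then $\f'\neq0$. Let $\lambda\colon\Gm\to\Aut(E)$ have weight $1$ on $A$ and $0$ on $W$. Its weights on $A'$ and $W'$ are $w+1$ and $w$, for some integer $w$.

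The morphism $t\mapsto\Psi(1+t\f)$ from $\mathbb{A}^1$ to $\End(F)$ is a polynomial in $t$. By equivariance, the coefficient of $t^j$ has weight $-j$ for $\lambda$. The weights of $\End(F)$ lie in $\{-1,0,1\}$, so
\begin{equation}\label{eqtn_unipotent}
\Psi(1+t\f)=1+t\f'.
\end{equation}

Since $\f$ vanishes nowhere, the morphisms $t_0\Id_A+t_1\f\colon A\to E$, for $(t_0:t_1)\in\PP^1$, define a line subbundle of the constant family $E$ on $\PP^1\times X$. Regard it as a two-step filtration. Then $\Psi$ gives a filtration of the constant family $F$ on $\PP^1\times Y$.

At $(1:0)$ the first filtration is the one defined by $\lambda$. Hence the second one is $A'\subset F$ there. The ranks of its terms are constant, so it consists of one line subbundle $\lL$ on $\PP^1\times Y$. At $(1:t)$ the first filtration is $(1+t\f)A$. By \eqref{eqtn_unipotent}, $\lL$ restricts there to the graph of $t\f'$.

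Let $\infty=(0:1)$ and $y\in Y(k)$. If $\f'(y)\neq0$, then by continuity the line $\lL_{(\infty,y)}$ is the image of $\f'(y)$, so it lies in the fibre $W'_y$. This is a closed condition on $y$ and it holds on a dense open subset, hence for all $y$. If $\f'(y)=0$ for some $y$, then $\lL$ is the constant line $A'_y$ along $\mathbb{A}^1\times\{y\}$, hence also at $(\infty,y)$. This is a contradiction.
\end{proof}

\section{Reconstruction of $X$ from $\Bun_r(X)$}\label{sec_Bun}

We keep the setting of Section \ref{sec_matched} and put $n=\dim X$. We construct a morphism $Y\to X$ from one suitable bundle, and then find such a bundle in every closed substack of large enough rank.

\subsection{Construction of a morphism}~\\

\begin{PROP}\label{prop_morphism}
Let $r\geq n+3$. Assume that $\fM$ contains a bundle with a matched decomposition
\[
E=K\oplus A\oplus B_1\oplus\dots\oplus B_b,\qquad b\geq n+1,
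\]
in which $K$ may be absent, and that
\begin{enumerate}
\item $A$ is a line bundle, the $B_j$ are copies of a line bundle $B$, and $L=B\otimes A^{-1}$ is very ample;
\item $K^\vee\otimes B$ is globally generated;
\item the partners $A'$ and $B'_j$ of $A$ and $B_j$ are line bundles.
\end{enumerate}
Then there is a morphism $f\colon Y\to X$ with $f_*\oO_Y=\oO_X$.
\end{PROP}
\begin{proof}
Put $V=H^0(X,L)=\Hom(A,B_1)$ and $N=B'_1\otimes A'^{-1}$. By Lemma \ref{lem_matched}, $u\mapsto u'=\psi(u)$ is an isomorphism $V\to H^0(Y,N)$.

\emph{Step 1: the morphism.} For $j>1$, the identity map $B_1\to B_j$ goes under $\psi$ to a non-zero map $B'_1\to B'_j$. These line bundles are isomorphic by Lemma \ref{lem_matched}(3), so the map is an isomorphism. We use it to identify $B'_j$ with $B'_1$. By Lemma \ref{lem_matched}(2), $\psi$ then takes
\[
(u_1,\dots,u_{n+1})\colon A\to B_1\oplus\dots\oplus B_{n+1}
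\]
to $(u'_1,\dots,u'_{n+1})$. Proposition \ref{prop_subbundle} gives
\begin{equation}\label{eqtn_Chow}
\{u_1=\dots=u_{n+1}=0\}=\emptyset\iff\{u'_1=\dots=u'_{n+1}=0\}=\emptyset.
\end{equation}

Some $n+1$ sections of $L$ have no common zero, so $N$ is globally generated. Let $\PP$ be the projective space with linear forms $V$. We get a morphism $f\colon Y\to\PP$ with $f^*\oO(1)=N$, and $L$ embeds $X$ in $\PP$.

If $Z\subset\PP$ is closed of dimension at most $n$ and $p\notin Z$, then $n+1$ general linear forms vanishing at $p$ have no common zero on $Z$. Taking $Z=X$ and using \eqref{eqtn_Chow}, we find that no point outside $X$ lies in $f(Y)$. In particular $\dim f(Y)\leq n$. Taking $Z=f(Y)$, we find that no point outside $f(Y)$ lies in $X$. As $Y$ is reduced, $f$ is a surjective morphism $Y\to X$ with $f^*L=N$.

\emph{Step 2: a further degeneration.} Fix $m\geq2$ and put $P=A\otimes L^m$. The bundle $E_0=K\oplus B_2\oplus\dots\oplus B_b$ has rank $r-2>n$, and both $E_0^\vee\otimes B$ and $E_0^\vee\otimes P$ are globally generated. By Lemma \ref{lem_app_Serre} there is a surjection $E_0\to P$. Every non-zero direct summand of its kernel $K_m$ is linked to $B$, and so are $A$ and $P$.

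Apply Lemma \ref{lem_degenerate} to $K_m\subset E_0$, and then Lemma \ref{lem_refine} to the line bundle $B_1$. We get a matched decomposition
\[
K_m\oplus P\oplus A\oplus B_1
\]
of a bundle in $\fM$. The partners of $A$ and $B_1$ are still $A'$ and $B'_1$, and the isomorphism $u\mapsto u'$ is unchanged. Let $P'$ be the partner of $P$. We do not need to know its rank. Lemma \ref{lem_matched} gives isomorphisms
\[
\beta\colon H^0(X,L^{m-1})\to\Hom(B'_1,P'),\qquad\gamma\colon H^0(X,L^m)\to\Hom(A',P')
\]
such that $\gamma(wu)=\beta(w)u'$ for $w\in H^0(X,L^{m-1})$ and $u\in V$.

\emph{Step 3: the Hilbert function.} For $u,v\in V$ and $w\in H^0(X,L^{m-1})$ we have
\[
\gamma(wu)\,v'=\beta(w)\,u'v'=\gamma(wv)\,u'
\]
as sections of $P'\otimes A'^{-1}\otimes N$. Applying this to $w=u^jv^{m-1-j}$ for $j=0,\dots,m-1$, we obtain
\[
\gamma(u^m)\,(v')^m=\gamma(v^m)\,(u')^m.
\]
So the sections $\gamma(u^m)/(u')^m$, defined on the open sets $\{u'\neq0\}$, agree on overlaps. These sets cover $Y$ by Step 1. We get a global section of $P'\otimes A'^{-1}\otimes N^{-m}$, which is non-zero since $\gamma$ is injective. As $Y$ is integral, multiplication by this section embeds $H^0(Y,N^m)$ in $\Hom(A',P')$. Hence
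\[
h^0(X,f_*\oO_Y\otimes L^m)=h^0(Y,N^m)\leq h^0(X,L^m)\qquad\text{for all }m\geq2.
\]
The map $\oO_X\to f_*\oO_Y$ is injective, because $f$ is surjective and $X$ is reduced. By the inequality its cokernel has zero Hilbert polynomial, so the cokernel vanishes.
\end{proof}

\begin{PROP}\label{prop_closed}
If $r\geq2n+2$ and $s<2(r-n)$, then there is a morphism $f\colon Y\to X$ with $f_*\oO_Y=\oO_X$.
\end{PROP}
\begin{proof}
Take any $G\in\fM(k)$ and a line bundle $A$ such that $G^\vee\otimes A$ is globally generated. By Lemma \ref{lem_app_Serre} there is a surjection $G\to A^{\oplus(r-n)}$ with kernel $K_1$ of rank $n$. Then
\[
K_1\oplus A^{\oplus(r-n)}\in\fM,
\]
and every non-zero direct summand of $K_1$ is linked to $A$. As $r-n\geq3$, Lemma \ref{lem_sign} allows us to assume that the decomposition into $K_1$ and the copies of $A$ is matched. The partners of these $r-n$ copies are isomorphic by Lemma \ref{lem_matched}(3). Since $s<2(r-n)$, they are line bundles.

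Put $b=r-n-1$, so that $b\geq n+1$. Write our bundle as $E_0\oplus A$, with $E_0=K_1\oplus A^{\oplus b}$. Choose a very ample $L$ and put $B=A\otimes L$. Both $E_0^\vee\otimes A$ and $E_0^\vee\otimes B$ are globally generated. Lemma \ref{lem_app_Serre} gives a surjection $E_0\to B^{\oplus b}$ with kernel $K$ of rank $n$, such that $K^\vee\otimes A$ and $K^\vee\otimes B$ are globally generated. By Lemmas \ref{lem_degenerate} and \ref{lem_refine}, the bundle
\[
K\oplus A\oplus B_1\oplus\dots\oplus B_b,\qquad B_j=B,
\]
lies in $\fM$, this decomposition is matched, and the partner of $A$ is a line bundle.

The partners of the $B_j$ are isomorphic, of rank $\rho$ say, and the partner of $K$ is non-zero. Hence $b\rho+2\leq s<2b+2$, so $\rho=1$. Now Proposition \ref{prop_morphism} applies.
\end{proof}

\subsection{The Torelli theorem}~\\

\begin{LEM}\label{lem_two_maps}
If there are morphisms $f\colon Y\to X$ and $g\colon X\to Y$ with $f_*\oO_Y=\oO_X$ and $g_*\oO_X=\oO_Y$, then $g$ is an isomorphism.
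\end{LEM}
\begin{proof}
Both morphisms are surjective, hence so is $h=fg\colon X\to X$. Every curve in $X$ is the image of a curve under $h$. So $h^*$ is injective on the finite-dimensional $\mathbb{Q}$-vector space of numerical classes of line bundles, and therefore bijective. In particular an ample class is a pullback, and $h$ contracts no curve. Then $g$ contracts no curve, so it is finite. As $g_*\oO_X=\oO_Y$, it is an isomorphism.
\end{proof}

\begin{THM}\label{thm_Torelli}
Let $X$ and $Y$ be projective varieties of positive dimension at most $d$. Assume that $r=s\geq2d+2$, or that $r,s\geq3d+1$. If a non-empty closed substack of $\Bun_r(X)$ is isomorphic to a closed substack of $\Bun_s(Y)$, then $X\simeq Y$.
\end{THM}
\begin{proof}
In both cases $r\geq2n+2$. We check that $s<2(r-n)$. This is clear if $r=s$. In the second case, by Lemma \ref{lem_app_Serre}, $\fN$ contains a bundle with at least $s-d+1$ summands. So some stabiliser in $\fM$ contains a torus of dimension $s-d+1$, and $s-d+1\leq r$. Hence $s\leq r+d-1<2(r-d)\leq 2(r-n)$.

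The assumptions are symmetric, so Proposition \ref{prop_closed} applies to both $\Psi$ and $\Psi^{-1}$. We conclude by Lemma \ref{lem_two_maps}.
\end{proof}

\begin{THM}\label{thm_whole_stack}
Let $X$ and $Y$ be projective varieties of positive dimension at most $d$, and let $r\geq d+3$. If $\Bun_r(X)\simeq\Bun_s(Y)$, then $r=s$ and $X\simeq Y$.
\end{THM}
\begin{proof}
The largest dimension of a torus in a stabiliser of $\Bun_r(X)$ is $r$, so $r=s$. Take $E=\oO_X\oplus L^{\oplus(r-1)}$ with $L$ very ample. By Lemma \ref{lem_sign} we may assume that its decomposition into line bundles is matched. There are $r$ partners of total rank $r$, so they are line bundles. Proposition \ref{prop_morphism} gives $f\colon Y\to X$ with $f_*\oO_Y=\oO_X$. We conclude by symmetry and Lemma \ref{lem_two_maps}.
\end{proof}

\begin{REM}
One cannot replace closed substacks by open ones in Theorem \ref{thm_Torelli}. Whenever $H^1(X,\oO_X)=0$, the trivial bundle defines an open substack $B\mathrm{GL}_r\subset\Bun_r(X)$. Some bound on the rank is needed too, as every line bundle defines a closed substack $B\Gm\subset\Bun_1(X)$.
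\end{REM}

\appendix

\section{Abelian envelopes and Serre subcategories}\label{app_abelian}

We state the results on abelian categories used in Sections \ref{sec_resolving}--\ref{sec_Vect}.

A resolving subcategory $\eE\subset\aA$ has the \emph{induced exact structure}. Its conflations are the short exact sequences of $\aA$ with terms in $\eE$, and its deflations are the morphisms of $\eE$ that are epimorphisms in $\aA$. An additive functor from $\eE$ to an abelian category is \emph{right exact} if it takes conflations to right exact sequences.

\begin{PROP}[{\cite[Theorem 4.7]{BB1}}]\label{prop_app_envelope}
If $\eE\subset\aA$ is resolving, then $\aA$ is the right abelian envelope of $\eE$. That is, for every abelian category $\aA'$, restriction is an equivalence from the category of right exact functors $\aA\to\aA'$ to that of right exact functors $\eE\to\aA'$.
\end{PROP}

Consequently, an equivalence between resolving subcategories that identifies their deflations extends to an equivalence of the ambient abelian categories.

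For a subset $W\subset X$ stable under specialisation, let $\Coh_W(X)$ be the category of coherent sheaves supported in $W$.

\begin{THM}[\cite{Gab, CG}]\label{thm_app_Gabriel}
Let $X$ be a Noetherian scheme.
\begin{enumerate}
\item The map $W\mapsto\Coh_W(X)$ is a bijection from the subsets stable under specialisation to the Serre subcategories of $\Coh(X)$.
\item For closed $Z$, restriction gives $\Coh(X)/\Coh_Z(X)\simeq\Coh(X\setminus Z)$. Hence $\Coh(X)/\Coh_W(X)$ is the filtered 2-colimit of the categories $\Coh(X\setminus Z)$ over the closed subsets $Z\subset W$.
\item Category $\Coh(X)$ determines $X$ up to isomorphism. The same holds for separated Noetherian algebraic spaces.
\end{enumerate}
\end{THM}

For algebraic spaces, \cite{CG} proves (3) for the category of quasi-coherent sheaves, which is the ind-completion of $\Coh(X)$.

\section{Filtrations of vector bundles}\label{app_filtrations}

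Here $X$ is a projective variety of dimension $n$ over an algebraically closed field $k$. A \emph{filtration} of a bundle is a finite decreasing filtration by subbundles, indexed by $\mathbb{Z}$.

Let $\Theta=[\mathbb{A}^1/\Gm]$ and let $S$ be a $k$-scheme of finite type. The Rees construction identifies the groupoid of morphisms $S\times\Theta\to\Bun_r(X)$ with the groupoid of filtered bundles of rank $r$ on $S\times X$, see \cite{HL, Hei}. Restriction to $1\in\mathbb{A}^1$ gives the underlying bundle $E$, and restriction to $0$ gives $\gr E$. A cocharacter $\lambda\colon\Gm\to\Aut(E)$ defines a morphism $\Theta\to B\Gm\to\Bun_r(X)$. It corresponds to the filtration whose $p$-th term is the sum of the weight spaces of weight at least $p$.

\begin{PROP}\label{prop_app_Rees}
Let $\Psi\colon\fM\to\fN$ be an isomorphism between closed substacks of $\Bun_r(X)$ and $\Bun_s(Y)$, and let $E\in\fM(S)$. For every filtration of $E$ we have $\gr E\in\fM(S)$. Moreover, $\Psi$ assigns to it a filtration of $F=\Psi(E)$ with $\Psi(\gr E)=\gr F$. This is compatible with base change in $S$ and with isomorphisms of filtered bundles. The filtration defined by a cocharacter $\lambda$ goes to the one defined by $\Psi\circ\lambda$.
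\end{PROP}
\begin{proof}
The open substack $S\times\{1\}$ is schematically dense in $S\times\Theta$. So a morphism $S\times\Theta\to\Bun_r(X)$ factors through $\fM$ if the underlying family does. Now compose it with $\Psi$.
\end{proof}

Taking $S=\Spec k[\epsilon]/(\epsilon^2)$, we see that the differential $\psi$ takes endomorphisms preserving a filtration to endomorphisms preserving the corresponding filtration, and commutes with $\gr$.

Filtrations are supplied by a standard argument of Serre.

\begin{LEM}\label{lem_app_Serre}
Let $G$ be a bundle of rank $\rho>n$ on $X$ and $P$ a line bundle such that $G^\vee\otimes P$ is globally generated. For $1\leq j\leq\rho-n$ there is a surjection $G\to P^{\oplus j}$. Let $K$ be its kernel and $Q$ any line bundle such that $G^\vee\otimes Q$ is globally generated. Then $K^\vee\otimes Q$ is globally generated, and every non-zero direct summand of $K$ has a non-zero morphism to $Q$.
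\end{LEM}
\begin{proof}
The $j$-tuples of sections of $G^\vee\otimes P$ that are linearly dependent at a given point form a subvariety of codimension $\rho-j+1>n$. So a general $j$-tuple is independent at every point of $X$. For the rest, note that $K^\vee\otimes Q$ is a quotient of $G^\vee\otimes Q$.
\end{proof}

\end{document}
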